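\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Argmin}{\operatorname*{Arg\,min}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\onehalfspacing

\title{A Short Proof of the Geometric Uniqueness Condition in Penalized Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Schneider and Tardivel showed that least squares penalized by a norm with a polytope unit ball has a unique minimizer for every response exactly when the row space of the design matrix avoids all faces of the dual unit ball whose codimension exceeds the rank of the design. We give a short proof of this theorem, for all designs and all such norms. The idea is to write the norm induced on the fitted values as a maximum of linear forms, none of them redundant. Both implications then follow from the rank--nullity formula. The proof needs no subdifferentials, no optimality conditions and no descent through the faces of the dual ball. It also covers basis pursuit and polyhedral gauges, and it gives the largest dimension that a solution set can have.
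\end{abstract}

\medskip

\noindent {\bf Keywords:} penalized estimation, uniqueness, LASSO, SLOPE, basis pursuit, quotient norm, polytope.

\smallskip

\noindent {\bf MSC 2020:} Primary 62J07; Secondary 52B12.

\section{Introduction} \label{sec:intro}

Consider the regression model $Y = X\beta + \eps$ with a known design $X \in \R^{n \times p}$. If the columns of $X$ are linearly dependent, as they must be for $p > n$, least squares does not single out an estimate of $\beta$. A common remedy is to choose a norm $\|.\|$ on $\R^p$ and, having observed $Y = y$, to report an element of
\begin{equation} \label{eq:pen}
S(y) = \Argmin_{b \in \R^p} \; \frac12 \|y - Xb\|_2^2 + \|b\|.
\end{equation}
This set may still have several elements. As the response is random, one would like to recognize the designs for which this happens for no $y$ at all. \citet{ST22} characterized these designs for every norm whose unit ball is a polytope. The purpose of this article is to give a simpler proof of their theorem.

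\subsection{Penalized estimators and conditions for uniqueness}

Norms with a polytope unit ball include the penalties of the LASSO \citep{Tib96} and of SLOPE \citep{Bog15}. For the LASSO, general position of the columns of $X$ guarantees uniqueness for all $y$ \citep{Tib13}, and \citet{ES20} found an exact criterion in terms of the faces of a cube that meet the row space of $X$. \citet{ST22} replaced the cube by the dual ball of any polytope norm, and also treated basis pursuit \citep{CD94}. Their criterion has since been extended to polyhedral gauges by \citet{GSST23} and to convex piecewise linear penalties by \citet{EDA24}. Uniqueness for one fixed response is a different question, for which we refer to \citet{ZYC15}, \citet{Gil17} and \citet{MS19}.

\subsection{Uniqueness and the image of the unit ball}

The harder half of the theorem starts from two minimizers and asks for a face of the dual ball that has large codimension and meets the row space. The optimality conditions offer the point $X'z$, where $z$ is the residual. However, this point need not lie on such a face (see Example~\ref{ex:lasso}). The original proof therefore passes to a smallest face that meets the row space, and shows that if its codimension were too small, a line in the row space would lead to a still smaller one.

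We do not use the residual. We take $z$ from a shortest list of inequalities describing the image of the unit ball under $X$. The cone of all $b$ with $z'Xb = \|b\|$ then contains both minimizers, and its image spans the column space of $X$ because the inequality cannot be dropped from the list. So the cone has dimension greater than the rank of $X$, which means that $X'z$ already lies on a face of the required codimension.

\subsection{Related geometrical work}

Several ingredients of the proof are borrowed. The image of the $\ell_1$-ball under $X$ is the central object in the study of sparse recovery by \citet{Don05}. The observation that all minimizers share one fitted value is Lemma~1 of \citet{Tib13} in the case of the LASSO. The response $y = X\hat\beta + z$ that exhibits non-uniqueness is the one used by \citet{ST22}. The cones just mentioned are the normal cones of the dual ball, and our Lemma~\ref{lem:cone} is the textbook formula for their dimension, which we prove for completeness. These cones and their dimensions are also basic to \citet{GSST23} and \citet{EDA24}, the closest later works. Finally, uniqueness in basis pursuit is uniqueness of best approximation from the subspace $\ker(X)$, a classical subject \citep[see][]{Phe60}. What we contribute is the choice of $z$ described above and the proof that results from it.

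\subsection{Notation and structure}

We write $X'$ for the transpose of $X$, $\row(X)$ and $\col(X)$ for its row and column spaces, and $r = \rk(X)$ for its rank. A polytope is the convex hull of a finite set. A face of a polytope $P \subseteq \R^p$ is the subset on which some inequality $a's \le \alpha$ that holds throughout $P$ becomes an equality; $P$ itself counts as a face. The dimension of a convex set is that of its affine hull, and $\codim(F) = p - \dim(F)$.

Section~\ref{sec:unique} states the theorem and its version for basis pursuit, and compares the proof with earlier ones. Section~\ref{sec:further} records two by-products, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app:proofs}.

\section{The necessary and sufficient condition for uniqueness} \label{sec:unique}

Let $B$ be the unit ball of $\|.\|$ and let
$$
B^* = \{s \in \R^p : s'b \le \|b\| \text{ for all } b \in \R^p\}
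$$
be the unit ball of the dual norm. The following is Theorem~1 of \citet{ST22}.

\begin{theorem}[Schneider and Tardivel] \label{thm:main}
Suppose that $B$ is a polytope, and let $X \in \R^{n \times p}$ be arbitrary. Then $S(y)$ has more than one element for some $y \in \R^n$ if and only if some face $F$ of $B^*$ satisfies
\begin{equation} \label{eq:cond}
F \cap \row(X) \neq \varnothing \quad \text{and} \quad \codim(F) > \rk(X).
\end{equation}
\end{theorem}

The proof uses two objects. The first is the quotient norm
\begin{equation} \label{eq:q}
q(u) = \min\{\|b\| : Xb = u\}, \qquad u \in \col(X).
\end{equation}
Its unit ball is the polytope $XB$, so $q$ is the maximum of finitely many linear forms. The second is the cone
$$
C(s) = \{b \in \R^p : s'b = \|b\|\}, \qquad s \in B^*,
$$
whose linear span we denote by $L(s)$.

\begin{example} \label{ex:lasso}
Take the $\ell_1$-norm on $\R^3$, so that $B^* = [-1,1]^3$, and let
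$$
X = \begin{pmatrix} 1 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}, \qquad y = \begin{pmatrix} 2 \\ 0 \end{pmatrix}.
$$
Then $S(y)$ is the segment from $(1,0,0)'$ to $(0,1,0)'$, and both the fitted value and the residual equal $(1,0)'$. The matrix $X'$ maps the residual to $(1,1,0)'$, the midpoint of an edge of the cube. This edge has codimension $2 = \rk(X)$ and does not satisfy \eqref{eq:cond}. On the other hand, $q(u) = |u_1| + |u_2|$ is the maximum of the four forms $z'u$ with $z \in \{-1,1\}^2$. At the fitted value, the maximum is attained by $z = (1,\pm1)'$, and either choice gives a vertex $X'z = (1,1,\pm1)'$, which does satisfy \eqref{eq:cond}.
\end{example}

\subsection{The case of basis pursuit}

For $u \in \col(X)$, let $M(u)$ be the set of minimizers in \eqref{eq:q}. For the $\ell_1$-norm, this is the solution set of basis pursuit, and the next statement is Theorem~2 of \citet{ST22}. It has a separate proof there, whereas here it is contained in the proof of Theorem~\ref{thm:main}.

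\begin{theorem} \label{thm:bp}
In the setting of Theorem~\ref{thm:main}, $M(u)$ has more than one element for some $u \in \col(X)$ if and only if some face $F$ of $B^*$ satisfies \eqref{eq:cond}.
\end{theorem}

\subsection{Comparison with earlier proofs}

The only result on polytopes that we quote for Theorem~\ref{thm:main} is that a polytope is an intersection of finitely many half-spaces. The original proof uses this too; it is the reason why $B^*$ is a polytope. The two proofs also share the midpoint argument for equality of fitted values. Table~\ref{tab:compare} shows what becomes of the other steps.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.56\textwidth}p{0.35\textwidth}}
step in \citet{ST22} & in this article \\ \hline
subdifferentials of norms and their identification with faces (Propositions~5 and~6) & not needed \\
optimality conditions (Proposition~7) & one expanded square \\
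duality between faces of $B$ and $B^*$ (Proposition~4, quoted) and the span lemma (Lemma~1) & Lemma~\ref{lem:cone}, proved from the definitions \\
construction of a second minimizer by perturbation, and computation of its norm & $L(s) = C(s) - C(s)$ \\
smallest face, relative interior, construction of a line, contradiction & rank--nullity for a form that is not redundant
\end{tabular}
\caption{\label{tab:compare} The two proofs of Theorem~\ref{thm:main}. Numbers on the left refer to the arXiv version of \citet{ST22}.}
\end{table}

The more general results of \citet{GSST23} and \citet{EDA24} are also built on subdifferentials, in the latter case through a pair of dual polyhedral complexes. We have not compared their proofs with ours line by line. The shortest form of the subdifferential argument known to us, which as we recall is essentially that of \citet{GSST23}, notes that the difference of two minimizers is orthogonal both to $\row(X)$ and to the smallest face, and finds the line by counting dimensions. This shortens the linear algebra, but it keeps the optimality conditions, the perturbation and the whole last row of the table.

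\section{Further properties} \label{sec:further}

Since the proof counts dimensions, it also measures how badly uniqueness can fail.

\begin{proposition} \label{prop:dim}
In the setting of Theorem~\ref{thm:main}, let $c$ be the largest codimension of a face of $B^*$ that meets $\row(X)$. Then $\dim S(y) \le c - \rk(X)$ for all $y \in \R^n$, with equality on a non-empty open set.
\end{proposition}

In particular, if $Y$ has an everywhere positive density, then almost sure uniqueness of the estimator is equivalent to uniqueness for every response. A related passage from generic to universal uniqueness is known for best approximation \citep{Roz73}.

The argument does not use that the penalty is symmetric or that it vanishes only at zero. It therefore also yields the uniqueness criterion of \citet[Theorem~6.1]{GSST23}, which covers the generalized LASSO.

\begin{proposition} \label{prop:gauge}
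Let $P \subseteq \R^p$ be a polytope containing $0$, and let $g(b) = \max_{s \in P} s'b$. Theorems~\ref{thm:main} and~\ref{thm:bp} remain true with $g$ in place of the polytope norm and $P$ in place of $B^*$.
\end{proposition}

\section{Conclusion and perspective} \label{sec:concl}

The quotient norm is linear on each of finitely many full-dimensional cones in the space of fitted values. Above each of them lies a cone of coefficient vectors, and uniqueness fails precisely when one of these has greater dimension than its image. This explains why the threshold in Theorem~\ref{thm:main} is the rank of $X$, and why the penalized and the constrained problem obey the same criterion. The argument does not give an efficient test, since the number of cones can be exponential. Indeed, \citet{EDA24} show that verifying well-posedness is co-NP-hard for several sparsity-promoting penalties.

\appendix

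\section{Appendix -- Proofs} \label{app:proofs}

\subsection{Facts about polytopes} \label{app:facts}

By Weyl's theorem, the convex hull of a finite set is an intersection of finitely many closed half-spaces \citep[Theorem~1.1]{Zie95}. Apply this in the space $\col(X)$ to $XB$, the unit ball of $q$. As $0$ is an interior point, each half-space can be written as $z'u \le 1$. By homogeneity, there is a finite non-empty set $Z \subseteq \col(X)$ with
\begin{equation} \label{eq:max}
q(u) = \max_{z \in Z} z'u \quad \text{for all } u \in \col(X),
\end{equation}
where $Z = \{0\}$ if $X = 0$. Also, if $V$ is the finite set of vertices of $B$, then
\begin{equation} \label{eq:dual}
B^* = \{s \in \R^p : s'v \le \|v\| \text{ for all } v \in V\}.
\end{equation}

\begin{lemma} \label{lem:cone}
Let $s \in B^*$. Then $L(s) = C(s) - C(s)$, and $\dim L(s)$ is the largest codimension of a face of $B^*$ containing $s$.
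\end{lemma}

\begin{proof}
The set $C(s) = \{b : \|b\| \le s'b\}$ is closed under sums and non-negative multiples, which gives the first claim.

Let $b_1,\dots,b_m \in C(s)$ be a basis of $L(s)$. The inequality $\sum_i t'b_i \le \sum_i \|b_i\|$ holds for all $t \in B^*$, with equality exactly when $t'b_i = \|b_i\|$ for every $i$. It thus defines a face that contains $s$ and has codimension at least $m$.

Conversely, let $F$ be any face containing $s$, and let $d \in L(s)^\perp$. Each $v \in V$ satisfies $s'v < \|v\|$ or $d'v = 0$, so $s \pm \delta d \in B^*$ for small $\delta > 0$ by \eqref{eq:dual}. The inequality defining $F$ holds at these two points and is an equality at their midpoint, so both lie in $F$. Hence the affine hull of $F$ contains $s + L(s)^\perp$, and $\codim(F) \le m$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bp}} \label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
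By Lemma~\ref{lem:cone}, a face satisfying \eqref{eq:cond} exists if and only if some $z \in \R^n$ satisfies
\begin{equation} \label{eq:star}
X'z \in B^* \quad \text{and} \quad \dim L(X'z) > r.
\end{equation}

($\impliedby$) Under \eqref{eq:star}, $L(X'z)$ contains a non-zero vector of $\ker(X)$. Write it as $\hat\beta - \tilde\beta$ with $\hat\beta, \tilde\beta \in C(X'z)$, and put $y = X\hat\beta + z$. Expanding the square gives
\begin{equation} \label{eq:square}
\tfrac12 \|y - Xb\|_2^2 + \|b\| = \tfrac12 \|X(b - \hat\beta)\|_2^2 + \big(\|b\| - z'Xb\big) + \big(\tfrac12 \|z\|_2^2 + z'X\hat\beta\big).
\end{equation}
The last bracket does not depend on $b$. The other two terms on the right are non-negative and vanish at $\hat\beta$ and at $\tilde\beta$. So both vectors lie in $S(y)$.

($\implies$) Let $\hat\beta \neq \tilde\beta$ lie in $S(y)$. They have the same fitted value $\hat u$, for otherwise their midpoint would do better, by strict convexity of $u \mapsto \|y - u\|_2^2$. Both have norm $q(\hat u)$, for otherwise a shorter vector with this fitted value would do better.

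Take $Z$ in \eqref{eq:max} with as few elements as possible, and choose $z \in Z$ with $z'\hat u = q(\hat u)$. For all $b \in \R^p$,
$$
z'Xb \le q(Xb) \le \|b\|.
$$
Thus $X'z \in B^*$, and $C(X'z)$ contains $M(u)$ whenever $z'u = q(u)$. In particular, it contains $\hat\beta$ and $\tilde\beta$.

Since $z$ cannot be dropped from $Z$, the form $z'u$ strictly exceeds all the others at some point of $\col(X)$, and hence on a non-empty open subset of $\col(X)$. On this subset $z'u = q(u)$, so each of its points has a preimage in $C(X'z)$. Therefore $X$ maps $L(X'z)$ onto $\col(X)$, and it maps the non-zero vector $\hat\beta - \tilde\beta \in L(X'z)$ to zero. By rank--nullity, $\dim L(X'z) > r$, which is \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
The first paragraph of ($\implies$) above shows that $S(y) \subseteq M(\hat u)$. So if \eqref{eq:cond} holds, some $M(\hat u)$ has two elements by Theorem~\ref{thm:main}. The remaining two paragraphs use only that $\hat\beta \neq \tilde\beta$ lie in $M(\hat u)$, and so they prove the converse.
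\end{proof}

\subsection{Proof of Proposition~\ref{prop:dim}}

\begin{proof}
Given $y$, let $\hat u$ be the common fitted value of the elements of $S(y)$, and choose $z \in Z$ as in ($\implies$) above. As shown there, $S(y) \subseteq \{b \in L(X'z) : Xb = \hat u\}$ and $X$ maps $L(X'z)$ onto $\col(X)$. With Lemma~\ref{lem:cone}, this gives $\dim S(y) \le \dim L(X'z) - r \le c - r$.

Now let $z \in \R^n$ be such that $X'z$ lies on a face of codimension $c$, and write $C = C(X'z)$ and $L = L(X'z)$. By Lemma~\ref{lem:cone} and the maximality of $c$, we have $\dim L = c$. The interior $C^\circ$ of $C$ in $L$ is non-empty, as $C$ contains all positive combinations of a basis of $L$. Let $\hat\beta \in C^\circ$, $w \in \col(X)^\perp$ and $y = X\hat\beta + z + w$. Since $X'(z + w) = X'z$, identity \eqref{eq:square} with $z + w$ in place of $z$ yields $S(y) = C \cap (\hat\beta + \ker(X))$. Hence
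$$
\dim S(y) = \dim(L \cap \ker(X)) = c - \dim(XL) \ge c - r.
$$
By the upper bound, equality holds and $XL = \col(X)$. A surjective linear map is open, so $XC^\circ$ is open in $\col(X)$. The set $XC^\circ + z + \col(X)^\perp$ of the responses just considered is therefore open in $\R^n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauge}}

\begin{proof}
Apart from convexity and positive homogeneity of the penalty, Lemma~\ref{lem:cone} and Appendix~\ref{app:main} use only the definition of $B^*$, its description \eqref{eq:dual}, attainment of the minimum in \eqref{eq:q}, and \eqref{eq:max}. We check these for $g$ and $P$.

By Weyl's theorem, $P = \{s : s'v \le \alpha_v \text{ for all } v \in V\}$ for a finite set $V$ and numbers $\alpha_v$. Since $g(v) \le \alpha_v$, we get
$$
P \subseteq \{s : s'b \le g(b) \text{ for all } b\} \subseteq \{s : s'v \le g(v) \text{ for all } v \in V\} \subseteq P,
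$$
which gives the first two properties.

A cone is described by finitely many homogeneous linear inequalities if and only if it is finitely generated \citep[Theorem~1.3]{Zie95}. The cone $\{(b,t) : g(b) \le t\}$ is of this kind, and hence so is its image $E \subseteq \col(X) \times \R$ under $(b,t) \mapsto (Xb,t)$. For each $u \in \col(X)$, the set $\{t : (u,t) \in E\}$ is therefore a closed half-line in $[0,\infty)$. So the minimum in \eqref{eq:q} is attained and $E = \{(u,t) : q(u) \le t\}$. Each inequality $z'u \le \gamma t$ describing $E$ has $\gamma \ge 0$, because $(0,1) \in E$. Those with $\gamma = 0$ hold on all of $\col(X)$ and can be omitted. At least one remains since $(0,-1) \notin E$, and scaling the remaining ones to $\gamma = 1$ gives \eqref{eq:max}.
\end{proof}

\end{document}
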